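\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\UU}{\mathfrak U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\td}{\tilde\Delta}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Quantum correspondences from one sign identity]
{Quantum correspondences of affine Lie superalgebras from one sign identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Zhang found three families of pairs of quantum (affine) superalgebras, with parameters $q$ and $-q$, which become isomorphic Hopf superalgebras after a picture change and a Drinfeld twist. We give a short proof which treats all the families and all fundamental systems at once. In the $\varepsilon$-$\delta$ basis the twist is a triangular bicharacter. One identity for this bicharacter yields both the algebra isomorphism and its compatibility with the coproducts.
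\end{abstract}

\maketitle

\section{Introduction}

Rittenberg and Scheunert \cite{RS} found that the finite dimensional representations of $\osp(1|2n)$ match the non-spinorial representations of $\so(2n+1)$. Zhang \cite{Z1} traced this to an isomorphism of quantum (super)groups under which $q$ changes sign, and obtained affine analogues in \cite{Z2}. The same change of sign occurs in the dualities of Chern--Simons theories studied by Mikhaylov and Witten \cite{MW}. Xu and Zhang \cite{XZ} extended the isomorphism to the three families of Table~\ref{tbl}, and determined how it interacts with the Hopf structures. The purpose of this note is to give a short proof of their result.

\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\caption{The pairs $(\g,\g')$, with $m+n>0$}\label{tbl}
\begin{tabular}{c|c|c|c}
\hline
$\g$ & $\osp(2m+1|2n)$ & $\Sl(2m+1|2n)^{(2)}$ & $\osp(2m+2|2n)^{(2)}$\\
\hline
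$\g'$ & $\osp(2n+1|2m)$ & $\osp(2n+1|2m)^{(1)}$ & $\osp(2n+2|2m)^{(2)}$\\
\hline
\end{tabular}
\end{table}

Throughout, $(\g,\g')$ is a column of the table, $\Pi$ is any fundamental system of $\g$, and $\Pi'$ is the corresponding system of $\g'$. We write
\[
\UU=\UU_q(\g,\Pi),\qquad \UU'=\UU_{-q}(\g',\Pi')
\]
for the quantised universal enveloping superalgebras extended by the group $\Z_2^{|\Pi|}$; see Section~\ref{sec:defs}. The three statements below are Theorems 1.1, 1.2 and 1.4 of \cite{XZ}.

\begin{theorem}\label{thm:alg}
There is an isomorphism of associative algebras $\psi:\UU'\to\UU$, given on generators by \eqref{eq:psi}.
\end{theorem}

The map $\psi$ does not respect the standard gradings. A picture change (Section~\ref{sec:picture}) gives $\UU$ a new grading, coproduct $\td$ and antipode $\tilde S$. Twisting these by the element $\cJ$ of \eqref{eq:J} gives the main theorem.

\begin{theorem}\label{thm:hopf}
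The map $\psi$ is an isomorphism of Hopf superalgebras from $\UU'$, with its standard structure, to $(\UU,\td^{\cJ},\epsilon,\tilde S^{\cJ})$.
\end{theorem}

\begin{theorem}\label{thm:cat}
The representation categories of the Hopf superalgebras $\UU$ and $\UU'$ are tensor equivalent.
\end{theorem}

The proof in \cite{XZ} sorts the Dynkin diagrams into eight types, defines the images of the affine generators type by type, and expands the Serre relations into monomials; most of these computations are left to the reader. We start instead from the twist and read off $\psi$ from it. The three theorems then come from splitting a double sum into the parts $a<b$, $a>b$ and $a=b$ (Lemma~\ref{lem:key}). No Serre relation is expanded, and the affine node is handled by the same formula as the other nodes. Section~\ref{sec:compare} checks that our picture change, twist and isomorphism are exactly those of \cite{XZ}.

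The general mechanism is well known. Changing commutation signs by multiplying generators with commuting involutions is the Klein transformation. Its versions for bicharacters include Scheunert's treatment of colour Lie algebras \cite{S}, Reshetikhin's twists \cite{R}, and twist equivalence of diagonal braidings \cite[\S3.2]{AS}. Garc\'ia, Gavarini and Paolini \cite{GGP} transport higher Serre relations by following a single $q$-commutator through a deformation, as we do in Lemma~\ref{lem:bracket}; see also \cite{MT}. Closest to our setting is the twistor of Clark, Fan, Li and Wang \cite{CFLW}, which relates quantum groups to quantum supergroups without isotropic simple roots by means of a bilinear form. Kwon, Lee and Okado \cite{KLO} extend the twistor to type $B$ with isotropic simple roots. Finkelberg, Travkin, Wan and Yang \cite{FTWY} show that the finite type correspondence of \cite{XZ} is compatible with integral forms, and use a sign bicharacter to compare opposite parameters for a fixed superalgebra. We claim as new only the proof given here. It uses no result of \cite{XZ}, and nothing beyond the standard constructions that are needed to state the theorems.

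\section{Quantised universal enveloping superalgebras}\label{sec:defs}

\subsection{Root systems}

Put $N=m+n$. Let $L$ be the lattice with basis $\varepsilon_1,\dots,\varepsilon_m,\delta_1,\dots,\delta_n$. As in \cite[\S2.1]{XZ}, a fundamental system is specified by a shuffle $(\cE_1,\dots,\cE_N)$ of the $\varepsilon$'s with the $\delta$'s. Write $a\sim b$ if $\cE_a$ and $\cE_b$ are both $\varepsilon$'s or both $\delta$'s. The bilinear form on $L$ makes this basis orthogonal, with $(\cE_a,\cE_a)=1$ if $a\sim1$ and $(\cE_a,\cE_a)=-1$ otherwise. For $\lambda=\sum_a\lambda_a\cE_a$, let $p(\lambda)\in\Z_2$ be the sum of its $\delta$-coordinates, and $p'(\lambda)\in\Z_2$ the sum of its $\varepsilon$-coordinates.

With the convention $\cE_{N+1}=0$, the simple roots of $\g$ are
\[
\alpha_i=\cE_i-\cE_{i+1}\qquad(1\le i\le N),
\]
together with one further root $\alpha_0$ in the affine cases. The null root is even and orthogonal to all roots, so it does not enter the defining relations and we omit it from $\alpha_0$. Then
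\[
\alpha_0=\begin{cases}
-2\cE_1 & \text{for $\Sl(2m+1|2n)^{(2)}$ with $\cE_1=\varepsilon_1$},\\
-\cE_1-\cE_2 & \text{for $\Sl(2m+1|2n)^{(2)}$ with $\cE_1=\delta_1$},\\
-\cE_1 & \text{for $\osp(2m+2|2n)^{(2)}$}.
\end{cases}
\]
The parity of $\alpha_i$ is $p(\alpha_i)$. The system $\Pi'$ is obtained by exchanging the letters $\varepsilon$ and $\delta$. Thus $(\g',\Pi')$ has the same lattice, form and simple roots as $(\g,\Pi)$, and its parity function is $p'$.

Set $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$ if $\alpha_i$ is not isotropic, and $a_{ij}=(\alpha_i,\alpha_j)$ if it is. In Dynkin diagrams, $\circ$, $\otimes$ and $\bullet$ denote even, isotropic, and odd non-isotropic roots, and $\times$ means $\circ$ or $\otimes$.

\subsection{Quantum affine superalgebras}

Let $\theta_i=1$ if $|(\alpha_i,\alpha_i)|\in\{1,2\}$, and $\theta_i=2$ if $|(\alpha_i,\alpha_i)|\in\{0,4\}$. Fix $q\in\C^\times$ with $q^{2\theta_i}\ne1$ for all $i$. Our algebras are graded by $L$, and we call the degree the \emph{weight}. For $x,y$ of weights $\lambda,\mu$, put
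\begin{equation}\label{eq:brackets}
\begin{aligned}
{}[x,y]&=xy-(-1)^{p(\lambda)p(\mu)}\,q^{(\lambda,\mu)}\,yx,\\
[x,y]'&=xy-(-1)^{p'(\lambda)p'(\mu)}\,(-q)^{(\lambda,\mu)}\,yx.
\end{aligned}
\end{equation}

\begin{definition}\label{def:U}
The superalgebra $\UU$ has generators $e_i,f_i,k_i^{\pm1},\sigma_i$, of weights $\alpha_i,-\alpha_i,0,0$. Elements of weight $\lambda$ have parity $p(\lambda)$. The relations are as follows.

\smallskip\noindent
(R1) The $k_i^{\pm1}$ and $\sigma_i$ all commute, $k_ik_i^{-1}=\sigma_i^2=1$, and for a generator $x$ of weight $\lambda$,
\[
k_ixk_i^{-1}=q^{(\alpha_i,\lambda)}x\quad(\text{all }i),\qquad
\sigma_ix\sigma_i=(-1)^{(\alpha_i,\lambda)}x\quad(i\ge1).
\]
In the affine cases, $\sigma_0$ anticommutes with $e_0,f_0$ and commutes with the other generators.

\smallskip\noindent
(R2) $\quad e_if_j-(-1)^{p(\alpha_i)p(\alpha_j)}f_je_i=\delta_{ij}\dfrac{k_i-k_i^{-1}}{q^{\theta_i}-q^{-\theta_i}}$.

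\smallskip\noindent
(R3) The following Serre relations hold for $x=e$ and for $x=f$, where $x_{ij}=[x_i,x_j]$.
\begin{enumerate}
\item[(a)] $x_i^2=0$, if $\alpha_i$ is isotropic.
\item[(b)] $[x_i,\dots[x_i,x_j]\dots]=0$ with $1-a_{ij}$ copies of $x_i$, if $\alpha_i$ is not isotropic and $j\ne i$.
\item[(c)] $[x_j,[x_i,x_{jl}]]=0$, if the nodes $i,j,l$ form a subdiagram ${\times}-{\otimes}-{\times}$ with $a_{ji}=-a_{jl}$, or ${\times}-{\otimes}\Rightarrow{\circ}$, or ${\times}-{\otimes}\Rightarrow{\bullet}$.
\item[(d)] $[x_{21},[x_{21},x_{10}]]=0$, if $\alpha_0=-2\cE_1$, $N\ge3$, and $\alpha_1,\alpha_2$ are isotropic.
\item[(e)] $[[x_3,x_{21}],[x_{21},x_{10}]]=0$, if $\alpha_0=-2\cE_1$, $N\ge4$, and $\alpha_1$ is isotropic but $\alpha_2$ is not.
\item[(f)] $[x_0,x_{12}]=[x_1,x_{02}]$, if $\alpha_0=-\cE_1-\cE_2$, $N\ge3$, and $\alpha_1$ is isotropic.
\end{enumerate}
\end{definition}

This is the smash product of $\mathrm U_q(\g,\Pi)$ (cf.\ \cite{Y}) with the group generated by the $\sigma_i$. In its standard Hopf superalgebra structure, $k_i$ and $\sigma_i$ are group-like, $\epsilon(e_i)=\epsilon(f_i)=0$, and
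\begin{equation}\label{eq:Delta}
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i.
\end{equation}

\begin{remark}
Definition~\ref{def:U} restates \cite[\S2.2]{XZ}. The operators $\mathrm{Ad}_{e_i}$ and $\mathrm{Ad}_{f_i}$ there are $[e_i,\cdot\,]$ and $[f_i,\cdot\,]$. Their diagrams (A)--(C) give (c). Their diagrams (D) and (E) need a root of square length $4$, and (F) needs two isotropic roots with product $\pm2$. So these occur only at the affine node, where they give (d)--(f). The parameters $v_1=q^{-1}$, $v_2=q$ and $1$ of the remaining brackets in (D) and (E) agree with \eqref{eq:brackets}, because
\begin{gather*}
(\cE_1-\cE_3,-\cE_1-\cE_2)=-1,\qquad
(\cE_1-\cE_3,-\cE_2-\cE_3)=1\ \text{ in (D)},\\
(\cE_1-\cE_4,-\cE_2-\cE_3)=0.
\end{gather*}
We have corrected three evident misprints, reading $\delta_{j,0}$ for $\delta_{i,0}$ in the action of $\sigma_0$, $a_{s,s-1}$ for $a_{s-1,s}$ in (A), and $f_s$ for $e_s$ in the second relation of (D).
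\end{remark}

Since $p(\lambda)+p'(\lambda)\equiv(\lambda,\lambda)\pmod 2$, the diagrams of $\Pi$ and $\Pi'$ differ only at the nodes of square length $\pm1$, where $\circ$ and $\bullet$ are exchanged. Such a node is joined to its neighbours by multiple lines, so the exchange merely swaps the last two diagrams in (c). Hence \emph{$\UU'$ is given by the same list of relations as $\UU$, with $q$, $p$, $[\ ,\ ]$ replaced by $-q$, $p'$, $[\ ,\ ]'$.} We denote its generators by $e_i',f_i',k_i'^{\pm1},\sigma_i'$.

\section{Algebraic isomorphisms}

\subsection{The sign identity}

Let $H$ be the group generated by $\sigma_1,\dots,\sigma_N$. The elements $\Phi_a=\sigma_a\sigma_{a+1}\cdots\sigma_N$ form a basis of $H\cong\Z_2^N$. We identify $H$ with the group of characters $L\to\{\pm1\}$ by setting $\Phi_a(\nu)=(-1)^{\nu_a}$. Since $\alpha_a+\dots+\alpha_N=\cE_a$, relation (R1) gives
\begin{equation}\label{eq:comm}
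\gamma x=\gamma(\lambda)\,x\gamma\qquad(\gamma\in H,\ x\text{ of weight }\lambda).
\end{equation}
The group algebra $\C H$ is now the algebra of functions on $L/2L$, and $\C H\otimes\C H$ consists of the functions of two variables. Define the bicharacter $\cJ\in\C H\otimes\C H$ by
\begin{equation}\label{eq:J}
\cJ(\lambda,\mu)=\prod_{a<b,\ a\sim b}(-1)^{\lambda_a\mu_b}.
\end{equation}
We need the following elements of $H$:
\begin{gather*}
u_1=(-1)^{p},\qquad u_2=(-1)^{p'},\qquad w_\lambda=u_1^{p(\lambda)}u_2^{p'(\lambda)},\\
g_\lambda=\cJ(\lambda,\cdot\,),\qquad h_\lambda=\cJ(\,\cdot,\lambda),\qquad s_\lambda=(-1)^{(\lambda,\,\cdot\,)}.
\end{gather*}
Each of $w_\lambda,g_\lambda,h_\lambda,s_\lambda$ is multiplicative in $\lambda$ and depends only on $\lambda$ modulo $2L$. A subscript $i$ will stand for $\alpha_i$. For example, $s_i=\sigma_i$ when $i\ge1$.

\begin{lemma}\label{lem:key}
For all $\lambda,\mu\in L$,
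\begin{equation}\label{eq:key}
\cJ(\lambda,\mu)\,\cJ(\mu,\lambda)\,(-1)^{(\lambda,\mu)}=(-1)^{p(\lambda)p(\mu)+p'(\lambda)p'(\mu)}.
\end{equation}
Equivalently, $g_\lambda h_\lambda s_\lambda=w_\lambda$.
\end{lemma}

\begin{proof}
Modulo $2$, the exponent on the right is $\sum_{a\sim b}\lambda_a\mu_b$. The terms with $a<b$, $a>b$ and $a=b$ give the three factors on the left.
\end{proof}

\begin{lemma}\label{lem:bracket}
Let $\gamma_\lambda=g_\lambda$ for all $\lambda$, or let $\gamma_\lambda=s_\lambda g_\lambda$ for all $\lambda$. If $x,y\in\UU$ have weights $\lambda,\mu$, then
\[
[\gamma_\lambda x,\gamma_\mu y]'=\gamma_\mu(\lambda)\,\gamma_{\lambda+\mu}\,[x,y].
\]
\end{lemma}

\begin{proof}
By \eqref{eq:comm}, the left side equals
\[
\gamma_\mu(\lambda)\,\gamma_{\lambda+\mu}\Bigl(xy-\gamma_\lambda(\mu)\gamma_\mu(\lambda)\,(-1)^{p'(\lambda)p'(\mu)}(-q)^{(\lambda,\mu)}\,yx\Bigr).
\]
For either choice, $\gamma_\lambda(\mu)\gamma_\mu(\lambda)=\cJ(\lambda,\mu)\cJ(\mu,\lambda)$. By \eqref{eq:key}, the expression in parentheses is $[x,y]$.
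\end{proof}

\subsection{The isomorphism}

For every node $i$, including $i=0$, define $\psi$ by
\begin{equation}\label{eq:psi}
\begin{aligned}
e_i'&\mapsto E_i=g_ie_i, &\qquad f_i'&\mapsto F_i=s_ig_if_i,\\
k_i'&\mapsto K_i=s_ik_i, & \sigma_i'&\mapsto\sigma_i.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
We check that these images satisfy the relations of $\UU'$.

(R1). Conjugation by $K_i$ multiplies an element of weight $\lambda$ by $(-q)^{(\alpha_i,\lambda)}$. The other relations in (R1) are clear.

(R2). Put $c_{ij}=(-1)^{(\alpha_i,\alpha_j)}\cJ(\alpha_j,\alpha_i)$. By \eqref{eq:comm},
\[
E_iF_j=c_{ij}\,g_ig_js_j\,e_if_j,\qquad F_jE_i=\cJ(\alpha_i,\alpha_j)\,g_ig_js_j\,f_je_i.
\]
Hence, by \eqref{eq:key},
\begin{align*}
E_iF_j-(-1)^{p'(\alpha_i)p'(\alpha_j)}F_jE_i
&=c_{ij}\,g_ig_js_j\bigl(e_if_j-(-1)^{p(\alpha_i)p(\alpha_j)}f_je_i\bigr)\\
&=\delta_{ij}\,c_{ii}\,\frac{K_i-K_i^{-1}}{q^{\theta_i}-q^{-\theta_i}}.
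\end{align*}
It remains to see that $c_{ii}=(-1)^{\theta_i}$. With $\lambda=\alpha_i$, the exponent of $-1$ in $c_{ii}$ is $\sum_{a\le b,\,a\sim b}\lambda_a\lambda_b$. This is odd for $\pm\cE_a$ and for $\pm\cE_a-\cE_b$ with $a\sim b$, which are the simple roots with $\theta_i=1$. It is even for $-2\cE_1$ and for $\pm\cE_a-\cE_b$ with $a\not\sim b$, which are those with $\theta_i=2$.

(R3). Let $X=E$ or $F$. Then $X_i=\gamma_ix_i$, with $x=e$ or $f$ and with $\gamma$ as in Lemma~\ref{lem:bracket}. Relation (a) holds because $X_i^2=\pm x_i^2$. By the lemma and induction, an iterated bracket $[\ ,\ ]'$ of the $X_i$, of total weight $\lambda$, equals $\pm\gamma_\lambda$ times the same iterated bracket $[\ ,\ ]$ of the $x_i$. This proves (b)--(e). The two sides of (f) acquire the signs
\[
\gamma_{\alpha_2}(\alpha_1)\,\gamma_{\alpha_1+\alpha_2}(\alpha_0)
\quad\text{and}\quad
\gamma_{\alpha_2}(\alpha_0)\,\gamma_{\alpha_0+\alpha_2}(\alpha_1),
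\]
which agree because $\alpha_0\equiv\alpha_1$ modulo $2L$ in that case.

Thus $\psi$ is a homomorphism. Exchanging $(q,p)$ with $(-q,p')$ changes neither $\cJ$ nor \eqref{eq:key}, so the same formulae define a homomorphism $\UU\to\UU'$. The two maps are mutually inverse because $g_i^2=s_i^2=1$.
\end{proof}

\section{Hopf superalgebra isomorphisms}

\subsection{Picture changes and Drinfeld twists}\label{sec:picture}

We recall the two standard constructions in the statement of Theorem~\ref{thm:hopf}.

Let $u_1,u_2$ be commuting even group-like elements of square $1$ in a Hopf superalgebra, and suppose that conjugation by $u_1$ gives its grading $|\cdot|$. Let $|\cdot|'$ be the grading given by conjugation by $u_2$. By two applications of \cite[Theorem 3.1.1]{AEG}, the same algebra with the grading $|\cdot|'$ is a Hopf superalgebra, with the same counit and with
\[
\td(x)=\sum x_{(1)}u_1^{|x_{(2)}|}u_2^{|x_{(2)}|'}\otimes x_{(2)},\qquad
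\tilde S(x)=u_1^{|x|}u_2^{|x|'}S(x).
\]
This is the \emph{picture change} of \cite{XZ}. We apply it to $\UU$ and our elements $u_1,u_2$. By \eqref{eq:comm} the new parity is $p'$. The elements $k_i,\sigma_i$ remain group-like, and
\begin{equation}\label{eq:td}
\td(e_i)=e_i\otimes1+k_iw_i\otimes e_i,\qquad
\td(f_i)=f_i\otimes k_i^{-1}+w_i\otimes f_i.
\end{equation}

A \emph{Drinfeld twist} for $\td$ is an even invertible element $\cJ\in\UU\otimes\UU$ such that
\begin{gather*}
(\td\otimes\id)(\cJ)\,(\cJ\otimes1)=(\id\otimes\td)(\cJ)\,(1\otimes\cJ),\\
(\epsilon\otimes\id)(\cJ)=(\id\otimes\epsilon)(\cJ)=1.
\end{gather*}
Then $\td^{\cJ}=\cJ^{-1}\td(\cdot)\cJ$ is the coproduct of a Hopf superalgebra with the same product, grading and counit \cite{D,R}. Its antipode is denoted by $\tilde S^{\cJ}$.

\subsection{Quantum correspondences}

\begin{lemma}\label{lem:twist}
The element \eqref{eq:J} is a Drinfeld twist for $\td$. If $x$ has weight $\lambda$, then
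\[
\cJ^{-1}(x\otimes1)\cJ=x\otimes g_\lambda,\qquad
\cJ^{-1}(1\otimes x)\cJ=h_\lambda\otimes x.
\]
\end{lemma}

\begin{proof}
For $\varphi\in\C H$ we have
\[
\td(\varphi)(\mu,\nu)=\varphi(\mu+\nu),\qquad
\epsilon(\varphi)=\varphi(0),\qquad
\varphi x=x\,\varphi(\cdot+\lambda),
\]
since these formulae are linear in $\varphi$ and hold on $H$. As $\cJ$ is a bicharacter, both sides of the first twist equation take the value $\cJ(\nu_1,\nu_2)\cJ(\nu_1,\nu_3)\cJ(\nu_2,\nu_3)$ at $(\nu_1,\nu_2,\nu_3)$. Also $\cJ(0,\cdot\,)=\cJ(\,\cdot,0)=1$ and $\cJ^2=1$. Finally, shifting the first argument of $\cJ$ by $\lambda$ multiplies it by $1\otimes g_\lambda$, and shifting the second multiplies it by $h_\lambda\otimes1$. This gives the conjugation formulae.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hopf}]
The algebra isomorphism $\psi$ preserves weights, so it is even for the parity $p'$. It clearly preserves counits. The elements $K_i$ and $\sigma_i$ are group-like for $\td^{\cJ}$. Lemma~\ref{lem:key} gives $w_ih_i=s_ig_i$, so by \eqref{eq:td} and Lemma~\ref{lem:twist},
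\[
\td^{\cJ}(e_i)=e_i\otimes g_i+k_is_ig_i\otimes e_i,\qquad
\td^{\cJ}(f_i)=f_i\otimes g_ik_i^{-1}+s_ig_i\otimes f_i.
\]
Multiply these on the left by $g_i\otimes g_i$ and $s_ig_i\otimes s_ig_i$ respectively. The result is
\[
\td^{\cJ}(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\td^{\cJ}(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,
\]
which is the image of the standard coproduct of $\UU'$. So $\psi$ is an isomorphism of bi-superalgebras. It preserves antipodes because antipodes are unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
We use $\Z_2$-graded modules and even morphisms. Let $M$ be a $\UU$-module with parity operator $\pi$. The involution $z=\pi u_1$ commutes with $\UU$. Regrading $M$ by $\pi'=zu_2$ makes it a graded $\UU'$-module through $\psi$. This defines an isomorphism of categories $T$.

Take two modules $M_1,M_2$, and a term $x\otimes y$ of a coproduct in $\UU$, with $y$ of weight $\mu$. With the Koszul sign written out, this term acts on $M_1\otimes M_2$ as the operator $x\pi^{p(\mu)}\otimes y$. The corresponding term of $\td$ acts on the regraded modules as
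\[
xw_\mu\pi'^{\,p'(\mu)}\otimes y=x\pi^{p(\mu)}z^{p(\mu)+p'(\mu)}\otimes y.
\]
These two operators are conjugate under the involution
\[
C=\tfrac12\bigl((1+z)\otimes1+(1-z)\otimes u_1u_2\bigr).
\]
By Theorem~\ref{thm:hopf}, $C\cJ$ is therefore a natural isomorphism $T(M_1)\otimes T(M_2)\to T(M_1\otimes M_2)$. It is a bicharacter in the joint eigenvalues of $z$ and $H$, and these eigenvalues multiply under tensor products. So $C\cJ$ satisfies the associativity and unit conditions, as in Lemma~\ref{lem:twist}.

If one admits only the modules on which $u_1$, respectively $u_2$, is the parity operator, then $z=1$ and $C=1$, and $T$ restricts to an equivalence of these subcategories.
\end{proof}

\subsection{Comparison with the original formulae}\label{sec:compare}

The proofs are complete. We now check that our data coincide with those of \cite[\S3 and \S4.2]{XZ}.

Put $\tilde\Phi_i=\sigma_i\sigma_{i+2}\cdots=\Phi_i\Phi_{i+1}\cdots\Phi_N$, with $\Phi_i=\tilde\Phi_i=1$ for $i>N$. Put $z_i=\tilde\Phi_1\tilde\Phi_{i+1}$. Then $z_0=1$, and $z_i=\Phi_1\cdots\Phi_i$ satisfies $z_i(\alpha_j)=(-1)^{\delta_{ij}}$ for $1\le i,j\le N$. Note that $\alpha_1,\dots,\alpha_N$ is a basis of $L$.

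The picture change in \cite{XZ} uses the product of the $z_i$ over the odd nodes, and $\tilde\Phi_1$ times this product. The first element agrees with $u_1$ on the basis $\alpha_1,\dots,\alpha_N$, so it is $u_1$. The second is then $u_2$, because $\tilde\Phi_1=(-1)^{p+p'}$.

The twist in \cite{XZ} is
\[
\prod_i\tfrac12\bigl((1+z_i)\otimes1+(1-z_i)\otimes t_i\bigr),\qquad
t_i=\begin{cases}\Phi_{i+1}&\text{if $\alpha_i$ is even},\\ \tilde\Phi_{i+2}&\text{if $\alpha_i$ is odd}.\end{cases}
\]
The factor with $i=0$ is $1$, and the product is the bicharacter sending $(\alpha_i,\mu)$ to $t_i(\mu)$ for $1\le i\le N$. On the other hand, $g_{\cE_a}=\prod_{b>a,\,b\sim a}\Phi_b$. So for $1\le i<N$, the element $g_i=g_{\cE_i}g_{\cE_{i+1}}$ equals $\Phi_{i+1}$ if $i\sim i+1$, and $\tilde\Phi_{i+2}$ otherwise. Also $g_N=1=t_N$. Thus $g_i=t_i$ for $1\le i\le N$, and the two twists are equal.

It follows that \eqref{eq:psi} is the map of \cite{XZ} for $i\ge1$. At the affine node, the prefactors in \eqref{eq:psi} are trivial if $\alpha_0=-2\cE_1$, and are those of node $1$ if $\alpha_0=-\cE_1-\cE_2$. If $\alpha_0=-\cE_1$, then
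\[
E_0=\Phi_1u\,e_0,\qquad F_0=u\,f_0,\qquad K_0=\Phi_1k_0,
\]
where $u=\prod_{a\sim1}\Phi_a$ is $u_2$ for even $\alpha_0$ and $u_1$ for odd $\alpha_0$. These are the elements listed case by case in \cite[\S3.2 and \S3.3]{XZ}.

\begin{remark}
By \eqref{eq:J}, the twist only involves the order among the $\varepsilon$'s and the order among the $\delta$'s. As a function on $L\times L$ it is therefore the same for all shuffles and all three families. Also, the proof of Theorem~\ref{thm:alg} applies unchanged if further iterated brackets of the $e_i$ or of the $f_i$ are set to zero in both algebras. In particular, it does not matter whether (e) is also imposed for $N=3$. The same holds for (f) with $N=2$, since there too $\alpha_0\equiv\alpha_1$ modulo $2L$.
\end{remark}

\end{document}
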